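\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\qe}{\exp_{q^2}}

\title{\bf Elementary construction of the twist\\ for the esoteric quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulish and Mudrov obtained the universal $R$-matrix of the esoteric quantum
group by twisting $\U_q(gl(2N+1))$ with an ordered product of
$q$-exponentials. We prove their theorem, with all its parameters, from the
defining relations and the $q$-binomial formula. The product is built one row
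at a time. One of its two factorization identities lets us add a row to the
other, and a reflection exchanges the two. The proof needs no Hopf pairing,
no Poincar\'e--Birkhoff--Witt basis and no product formula for a canonical
element. The Fronsdal--Galindo matrix is recovered by summing a geometric
series.
\end{abstract}

\section{Introduction}

The esoteric quantum groups of Fronsdal and Galindo \cite{FG} are defined by
non-standard solutions $R_{FG}$ of the Yang--Baxter equation for $gl(2N+1)$.
For $N=1$ these are of Cremmer--Gervais type \cite{CG}. Hodges \cite{H} and
Jacobs and Cornwell \cite{JC} studied their relation to the Drinfeld--Jimbo
quantum groups \cite{D1,J} through 2-cocycles on function algebras. Kulish and
Mudrov \cite{KM} gave a universal twisting element
$\F=\F^{(3)}\F^{(2)}\F^{(1)}$, whose outer factors are diagonal and whose
middle factor is a product of $N(N+1)/2$ $q$-exponentials. Twists for all
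Belavin--Drinfeld triples followed in \cite{ESS,IO}, and their matrices in the
fundamental representation were computed in \cite{ESS,S}.

The difficulty is to find the coproduct of $\F^{(2)}$. In \cite{KM} this
element is recognized as the canonical element of two dual Borel subalgebras.
In \cite{ESS,IO} the twist is made from images of the standard universal
$R$-matrix. Either way, the explicit result rests on the multiplicative formula
for that $R$-matrix. This is a theorem in its own right, proved by means of
the quantum double and PBW bases \cite{Ros}, the quantum Weyl group \cite{KR},
rank two analysis and the combinatorics of roots \cite{KT}, or straightening
of monomials \cite{CJS}.

Here the duality and the multiplicative formula are both replaced by a short
induction whose step has the same form as the $gl(3)$ calculation. The twisting
element and the use of two commuting subalgebras are taken from \cite{KM}; for
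the latter see also \cite{RS,H}. The root vector identities (\ref{comm}) and
(\ref{cop}) are standard \cite{J,Ros,Y}, and we include their proofs. Raising
the rank by adjoining a quantum plane is an idea of Majid \cite{M}, who works
with dually paired braided groups. To our knowledge, the new point is to let
the two factorization identities prove each other, which makes a pairing
unnecessary.

Section 2 contains the general facts on twisting that we use. Section 3 fixes
notation and shows the mechanism for $gl(3)$. Section 4 treats arbitrary $N$
and ends with the statement of the theorem. A by-product is noted in the
Conclusion.

\section{Twisting and the adjoint action}

We put $q=e^\gamma$ and $\omega=q-q^{-1}$. Scalars are formal power series in
$\gamma$ and in parameters $A^{ik},B^i$, with coefficients polynomial in
parameters $\la_i$. Algebras and tensor products are completed accordingly.
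We write $a\wedge b=a\oo b-b\oo a$ and $[a,b]_q=ab-qba$, and denote the flip
of tensor factors by $\sigma$.

A twisting element of a Hopf algebra $\A$ is an invertible $\F\in\A\oo\A$ with
$(\varepsilon\oo\id)\F=(\id\oo\varepsilon)\F=1$ and
\begin{equation}
\F_{12}\,(\Delta\oo\id)\F=\F_{23}\,(\id\oo\Delta)\F .
\label{TE}
\end{equation}
It turns a quasitriangular Hopf algebra $(\A,\Delta,\R)$ into another one,
$(\A,\F\Delta\F^{-1},\F_{21}\R\F^{-1})$, and successive twisting elements
multiply \cite{D2}. The exponential of a bilinear expression in commuting
primitive elements is a twisting element \cite{Res}. Equation (\ref{TE}) also
follows at once from $\F_{12}\F_{23}=\F_{23}\F_{12}$ together with the
factorization identities \cite{RS,JC}
\begin{align}
(\Delta\oo\id)\F&=\F_{23}\F_{13},\label{F1}\\
(\id\oo\Delta)\F&=\F_{12}\F_{13}.\label{F2}
\end{align}

Identity (\ref{F2}) has a second use. Let
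$\ad(b)y=\sum b_{(1)}yS(b_{(2)})$, and let $\A\oo\A$ act on itself by
$(a\oo b)\triangleright(c\oo y)=ac\oo\ad(b)y$. If an invertible
$\G=\sum a_s\oo b_s$ satisfies (\ref{F2}) and $(\id\oo\varepsilon)\G=1$, then
\begin{equation}
\G\,(1\oo y)\,\G^{-1}=\G\triangleright(1\oo y),\qquad y\in\A .
\label{conj}
\end{equation}
Indeed, by (\ref{F2}) the right side is
$\sum a_sa_t\oo b_syS(b_t)=\G\,(1\oo y)\,(\id\oo S)\G$, and the case $y=1$
shows that $(\id\oo S)\G=\G^{-1}$.

Finally, let $\qe(z)=\sum_{k\ge0}z^k/\bigl((1)(2)\cdots(k)\bigr)$, where
$(k)=1+q^2+\dots+q^{2k-2}$. The $q$-binomial formula \cite{Sch} says that
\begin{equation}
\qe(a+b)=\qe(a)\qe(b)\qquad\text{if}\quad ba=q^2ab .
\label{qbin}
\end{equation}

\section{The Cremmer--Gervais twist for $gl(3)$}

The algebra $\U_q(gl(n))$ is generated by commuting primitive elements
$e_{11},\dots,e_{nn}$ and by $e_i,f_i$, $1\le i<n$. With
$h_i=e_{ii}-e_{i+1,i+1}$, the relations are
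\begin{gather*}
[e_{kk},e_i]=(\delta_{ki}-\delta_{k,i+1})e_i,\qquad
[e_{kk},f_i]=-(\delta_{ki}-\delta_{k,i+1})f_i,\\
[e_i,f_j]=\delta_{ij}(q^{h_i}-q^{-h_i})/\omega,\qquad
[e_i,e_j]=0\quad(|i-j|>1),\\
e_i^2e_j+e_je_i^2=(q+q^{-1})\,e_ie_je_i\quad(|i-j|=1),
\end{gather*}
and the last two (Serre) relations hold for the $f_i$ as well. The standard
coproduct is
$$
\Delta_S(e_i)=e_i\oo q^{h_i}+1\oo e_i,\qquad
\Delta_S(f_i)=f_i\oo1+q^{-h_i}\oo f_i .
$$
The fundamental representation $\rho$ sends $e_{ii},e_i,f_i$ to the matrix
units $E_{ii},E_{i,i+1},E_{i+1,i}$. Of the standard universal $R$-matrix
$\R_S$ \cite{D1,J}, which is the object being twisted, we shall need only its
image under $\rho\oo\rho$:
\begin{equation}
R_S=q\sum_iE_{ii}\oo E_{ii}+\sum_{i\ne j}E_{ii}\oo E_{jj}
+\omega\sum_{i<j}E_{ij}\oo E_{ji}.
\label{RS}
\end{equation}

Let $n=3$, $x=e_1q^{(e_{11}+e_{22})/2}$ and $y=f_2q^{(e_{22}+e_{33})/2}$. The
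diagonal twist (\ref{Tw1}) below produces a coproduct $\Delta$ with
$\Delta x=x\oo q^{2e_{11}}+1\oo x$. The middle factor of the twist is
$\F^{(2)}=\E\G$, where
$$
\E=\qe(\X),\qquad \X=(q^2-1)\la_1\,x\oo y,\qquad \G=q^{2e_{11}\oo e_{33}} .
$$
Since $\G(1\oo y)\G^{-1}=q^{2e_{11}}\oo y$, we have
$(\Delta\oo\id)\X=\X_{23}+\G_{23}\X_{13}\G_{23}^{-1}$. Formula (\ref{qbin})
applies to this sum and gives
\begin{equation}
(\Delta\oo\id)\E=\E_{23}\,\G_{23}\,\E_{13}\,\G_{23}^{-1}.
\label{step}
\end{equation}
Multiplying on the right by $(\Delta\oo\id)\G=\G_{23}\G_{13}$, we see that
{\em (\ref{step}) carries the property (\ref{F1}) from $\G$ to $\E\G$}. For
general $N$ we shall prove (\ref{step}) with $\E$ a row of $q$-exponentials
and $\G$ the product of all factors to its right.

\section{The esoteric twist for $gl(2N+1)$}

Put $m=N+1$ and $i'=2N+2-i$, so that $m'=m$, and let
$$
H=\sum_{i\le N}e_{ii},\quad Z=\sum_{i\le N}e_{i'i'},\quad
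C=H+e_{mm}+Z,\quad P=C-Z,\quad Q=C-H .
$$
The element $C$ is central. The reflection
$$
\theta(e_{ii})=e_{i'i'},\qquad \theta(e_i)=f_{2N+1-i},\qquad
\theta(f_i)=e_{2N+1-i}
$$
preserves the defining relations, so it is an involutive algebra automorphism.
It satisfies $\Delta_S\theta=\tau\Delta_S$, where
$\tau=(\theta\oo\theta)\sigma$.

\paragraph{The first diagonal twist.} Set
\begin{equation}
\F^{(1)}=q^{\frac12P\wedge Q},\qquad
\Delta=\F^{(1)}\Delta_S\,(\F^{(1)})^{-1}.
\label{Tw1}
\end{equation}
As $\tau$ fixes $\F^{(1)}$, we still have $\Delta\theta=\tau\Delta$. From now
on $\ad$ and the identities (\ref{F1}), (\ref{F2}) refer to $\Delta$. Define
\begin{gather*}
x_i=e_i\quad(i<N),\qquad x_N=e_Nq^{P/2},\qquad y_i=\theta(x_i),\\
u_i=e_{ii}\quad(i\le N),\qquad u_m=-H,\qquad K_{ij}=q^{u_i-u_j}.
\end{gather*}
The $x_i$ obey the Serre relations, because $P$ commutes with $e_1,\dots,e_N$.
Moreover,
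\begin{equation}
[u_k,x_i]=(\delta_{ki}-\delta_{k,i+1})\,x_i,\qquad
\Delta x_i=x_i\oo K_{i,i+1}+1\oo x_i .
\label{gen}
\end{equation}
For $i<N$ the second formula holds since $Q$ also commutes with $e_i$. For
$i=N$ the relation $[Q,e_N]=-e_N$ gives
$\Delta e_N=e_N\oo q^{h_N+P/2}+q^{-P/2}\oo e_N$, and $h_N+P=u_N-u_m$.

The subalgebra $\B$ generated by the $u_k$ and $x_i$ commutes with
$\theta(\B)$. The only pair of generators for which this needs a calculation
is $x_Ny_N=q^{-1/2}e_Nf_{N+1}\,q^{(P+Q)/2}=y_Nx_N$.

\paragraph{Root vectors.} For $1\le i<j\le m$ define $x_{ij}$ and $y_{ij}$ by
$$
x_{i,i+1}=x_i,\qquad x_{i,j+1}=[x_{ij},x_j]_q,\qquad y_{ij}=\theta(x_{ij}).
$$
Since $[[a,b]_q,c]_q=[a,[b,c]_q]_q$ whenever $ac=ca$, the brackets in $x_{ij}$
may be placed arbitrarily. We need three formulas. The first is
\begin{equation}
x_{ij}\,x_{rk}=q^{\delta_{jk}-\delta_{ir}}\,x_{rk}\,x_{ij},
\qquad r\le i<j\le k,
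\label{comm}
\end{equation}
and, by reflection, the same for the $y$'s. Each monomial of $x_{ij}$ contains
each of $x_i,\dots,x_{j-1}$ once, so it suffices to take $j=i+1$. Write
$a,b,c$ for $x_{i-1},x_i,x_{i+1}$. All other letters commute with $b$, so we
may assume that $x_{rk}$ is one of $b$, $[a,b]_q$, $[b,c]_q$ and
$w=[[a,b]_q,c]_q$. The first case is trivial, and the next two are Serre
relations. In the last,
$$
[b,w]=(babc-abcb)+q^2(bcba-cbab)-q\,[b^2,ac]=0,
$$
because the Serre relations for $bab$ and $bcb$ turn each parenthesis into
$[b^2,ac]/(q+q^{-1})$.

For the second formula fix $r$, and put $\ell_{kk}=K_{rk}$ and
$\ell_{kj}=-\omega\,x_{kj}K_{rk}$ for $r<k<j$. Then
\begin{equation}
\Delta x_{rj}=1\oo x_{rj}+\sum_{r<k\le j}x_{rk}\oo\ell_{kj}.
\label{cop}
\end{equation}
For $j=r+1$ this is (\ref{gen}). To pass to $j+1$, take the $q$-bracket of the
right side with each summand of $\Delta x_j$. The bracket with $1\oo x_j$
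changes the second factors into $x_{r,j+1}$ and
$[\ell_{kj},x_j]_q=\ell_{k,j+1}$. The bracket with $x_j\oo K_{j,j+1}$ turns
the term $k=j$ into $x_{r,j+1}\oo\ell_{j+1,j+1}$. It kills every other term,
since there the first factor commutes with $x_j$ and the second factor $s$
satisfies $[s,K_{j,j+1}]_q=0$.

The third formula is
\begin{equation}
\ad(y_{ij})\,y_{rk}=-q^{-1}\delta_{ik}\,y_{rj},\qquad r<i<j,\quad r<k .
\label{ad}
\end{equation}
From $\Delta y_i=y_i\oo1+\theta(K_{i,i+1})\oo y_i$ we get
$\ad(y_i)y_{rk}=y_iy_{rk}-q^{\delta_{i+1,k}-\delta_{ik}}y_{rk}y_i$. This
vanishes for $i<k$ by (\ref{comm}), and for $i>k$ because the factors commute.
For $i=k$ it equals $-q^{-1}y_{r,k+1}$. This settles $j=i+1$. To pass from $j$
to $j+1$, use
$\ad(y_{i,j+1})=\ad(y_{ij})\ad(y_j)-q\,\ad(y_j)\ad(y_{ij})$, in which the
first product kills $y_{rk}$ because $i\ne j+1$.

\paragraph{The main twist.} Let $\la_{ij}=\la_i\cdots\la_{j-1}$, with
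$\la_{ii}=1$, and put
$$
z_{ij}=(q^2-1)\la_{ij}\,x_{ij}\oo y_{ij},\qquad
t=\sum_{i\le m}u_i\oo\theta(u_i)=\sum_{i\le N}e_{ii}\oo e_{i'i'}+H\oo Z,
$$
\begin{equation}
\F^{(2)}=\E^{(1)}\cdots\E^{(N)}q^t,\qquad
\E^{(r)}=\qe(z_{r,r+1})\cdots\qe(z_{rm}).
\label{Tw2}
\end{equation}
We show by descending induction on $r$ that $\E^{(r)}\cdots\E^{(N)}q^t$
satisfies (\ref{F1}) and (\ref{F2}). All these elements are invertible and
obey the counit conditions. For $r=m$ the element is $q^t$ and the claim is
clear. Assume it for $\G=\E^{(r+1)}\cdots\E^{(N)}q^t$, and let $\E=\E^{(r)}$.

Since $\G$ satisfies (\ref{F2}), we can conjugate $1\oo y_{rk}$ by $\G$ using
(\ref{conj}). Let the factors of $\G$ act from right to left. First $q^t$
produces $K_{rk}\oo y_{rk}$. By (\ref{ad}), this is killed by every $z_{ij}$
with $i\ne k$, while $z_{kj}$ sends it to $\la_{kj}\ell_{kj}\oo y_{rj}$. Any
$z$ acting afterwards has first index at most $k<j$ and kills the new term.
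Therefore
\begin{equation}
\G\,(1\oo y_{rk})\,\G^{-1}=\sum_{k\le j\le m}\la_{kj}\,\ell_{kj}\oo y_{rj}.
\label{key}
\end{equation}
The matrix $(\ell_{kj})$ here is the one in (\ref{cop}). By (\ref{cop}),
$(\Delta\oo\id)z_{rj}=\xi_j+\eta_j$, where
$$
\xi_j=1\oo z_{rj},\qquad
\eta_j=(q^2-1)\la_{rj}\sum_{r<k\le j}x_{rk}\oo\ell_{kj}\oo y_{rj}.
$$
As $\la_{rj}=\la_{rk}\la_{kj}$, formula (\ref{key}) now gives
\begin{equation}
\sum_j\eta_j=\G_{23}\,\X_{13}\,\G_{23}^{-1},\qquad \X=\sum_jz_{rj}.
\label{sum}
\end{equation}

To exponentiate, we use the relations
\begin{equation}
z_{rk}z_{rj}=q^2z_{rj}z_{rk},\quad \eta_k\eta_j=q^2\eta_j\eta_k\quad(j<k),
\qquad \eta_j\xi_k=q^{2\delta_{jk}}\xi_k\eta_j\quad(j\le k).
\label{rel}
\end{equation}
The first comes from (\ref{comm}). Apply $\Delta\oo\id$ to it and take the
component of weight two for $e_{rr}\oo1\oo1$. This gives the second, because
the $\xi$'s have weight zero and the $\eta$'s have weight one. The third holds
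because, by (\ref{gen}) and (\ref{comm}),
$$
\ell_{ij}\,x_{rk}=q^{\delta_{jk}+1}x_{rk}\,\ell_{ij},\qquad
y_{rj}\,y_{rk}=q^{\delta_{jk}-1}y_{rk}\,y_{rj}\qquad(r<i\le j\le k).
$$
Now (\ref{qbin}) and (\ref{rel}) show that $\E=\qe(\X)$ and, with products
taken in increasing order of $j$,
$$
(\Delta\oo\id)\E=\prod_j\qe(\xi_j)\qe(\eta_j)
=\prod_j\qe(\xi_j)\prod_j\qe(\eta_j)
=\E_{23}\,\qe\Bigl(\sum_j\eta_j\Bigr).
$$
By (\ref{sum}) this is (\ref{step}), so $\E\G$ satisfies (\ref{F1}).

The automorphism $\tau$ fixes $t$ and every $z_{ij}$, hence it fixes $\E\G$.
Since $\Delta\theta=\tau\Delta$, the automorphism
$a\oo b\oo c\mapsto\theta c\oo\theta b\oo\theta a$ turns (\ref{F1}) for $\E\G$
into (\ref{F2}). The induction is complete.

Finally, $\F^{(2)}$ lies in $\B\oo\theta(\B)$, so $\F^{(2)}_{12}$ commutes
with $\F^{(2)}_{23}$. Thus $\F^{(2)}$ is a twisting element for $\Delta$.

\paragraph{The last diagonal twist.} Let $d_i=e_{ii}-e_{i'i'}$, $i\le N$.
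Since $\theta d_i=-d_i$, the vectors $x_{jk}$ and $y_{jk}$ have opposite
weights for $d_i$, and $\Delta d_i$ commutes with $\F^{(2)}$. So the $d_i$ and
$C$ remain primitive, and we may twist once more by
\begin{equation}
\F^{(3)}=\exp\Bigl(\sum_{i<k\le N}A^{ik}\,d_i\wedge d_k
+\sum_{i\le N}B^i\,d_i\wedge C\Bigr).
\label{Tw3}
\end{equation}
Hence $\F=\F^{(3)}\F^{(2)}\F^{(1)}$ is a twisting element for $\Delta_S$.

\paragraph{The fundamental representation.} The matrices
$W_{ij}=E_{ij}\oo E_{i'j'}$ multiply like matrix units, and
$\sigma W_{ij}=W_{i'j'}$. Put
$$
R_0=R_S+\sum_{i\le N}\bigl((q^{-1}-1)W_{ii}+(q-1)W_{i'i'}\bigr).
$$
The Fronsdal--Galindo matrix, in the conventions of \cite[Eq.~(34)]{JC}, is
$$
R_{FG}=R_0+\sum_{i\le N}q\kappa_i\bigl(W_{im}-q^{2(m-i)}W_{i'm}\bigr)
-\omega\sum_{i<j\le N}\frac{\kappa_i}{\kappa_j}
\bigl(W_{ij}-q^{2(j-i)}W_{i'j'}\bigr).
$$
Substitute $q\kappa_i=-\omega\la_{im}$, which for $q^2\neq1$ is an invertible
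change of the nonzero parameters. In terms of the nilpotent matrix
$T=\sum_{i\le N}\la_iW_{i,i+1}$ we get
\begin{equation}
R_{FG}=R_0-\omega\sum_{s\ge1}\bigl(T^s-q^{2s}\,T_{21}^s\bigr).
\label{RFG}
\end{equation}

First take $A^{ik}=0$ and $B^i=-\gamma/2$, so that
$\F^{(3)}=q^{\frac12(Z-H)\wedge C}$. Moving this factor to the right, and
using $P\wedge Q=(H-Z)\wedge C+Z\wedge H$, we find
$$
\F=\bigl(\F^{(3)}\E^{(1)}\cdots\E^{(N)}(\F^{(3)})^{-1}\bigr)\,q^g,\qquad
g=\sum_{i\le N}e_{ii}\oo e_{i'i'}+\tfrac12(H\oo Z+Z\oo H).
$$
Twisting by $q^g$ leaves the last sum in (\ref{RS}) unchanged and multiplies
the diagonal part by the image of $q^{\sigma g-g}$. It therefore turns $R_S$
into $R_0$.

Let $\Theta$ be the image of the factor in parentheses. We have
$\rho(x_{ij})=q^{\delta_{jm}/2}E_{ij}$ and
$\rho(y_{ij})=q^{\delta_{jm}/2}E_{i'j'}$, and conjugation by $\F^{(3)}$
multiplies $W_{ij}$, $i<j\le m$, by $q^{-\delta_{jm}}$. So $\Theta^{-1}$ is
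the product of the matrices $1-(q^2-1)\la_{ij}W_{ij}$, with $i$ non-increasing
from left to right. In this order all cross terms vanish, whence
\begin{align*}
\Theta^{-1}&=1-q\omega\sum_{s\ge1}T^s=\frac{1-q^2T}{1-T},\\
\Theta&=\frac{1-T}{1-q^2T}=1+q^{-1}\omega\sum_{s\ge1}q^{2s}T^s .
\end{align*}
The last sum in (\ref{RS}) has nonzero entries only in rows $(i,j)$ and
columns $(j,i)$ with $i<j$, so it contributes neither to $R_0T$ nor to
$T_{21}R_0$. Thus
$$
R_0T=q^{-1}T,\qquad T_{21}R_0=q\,T_{21},\qquad T_{21}T=0,
$$
and $\Theta_{21}R_0\Theta^{-1}$ is exactly (\ref{RFG}).

For general $A^{ik},B^i$ the image of $\F$ acquires a diagonal left factor
$D$, namely the image of (\ref{Tw3}) with $B^i+\gamma/2$ in place of $B^i$.
It satisfies $D_{21}=D^{-1}$. We have proved the theorem of \cite{KM}:

\bigskip\noindent
{\bf Proposition.} {\em For every $N\ge1$ and all parameters $\la_i$,
$A^{ik}$, $B^i$, the product $\F=\F^{(3)}\F^{(2)}\F^{(1)}$ of (\ref{Tw3}),
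(\ref{Tw2}) and (\ref{Tw1}) is a twisting element of $\U_q(gl(2N+1))$. The
twisted algebra is the esoteric quantum algebra: its universal $R$-matrix
$$
\R_{FG}=\F_{21}\,\R_S\,\F^{-1}
$$
equals $D^{-1}R_{FG}D^{-1}$ in the fundamental representation. For $A^{ik}=0$,
$B^i=-\gamma/2$ this is the Fronsdal--Galindo matrix (\ref{RFG}) itself.}

\bigskip
Together with $q$ there are $(N+1)(N+2)/2$ parameters, and all can be read off
from the matrix. For $i<k\le N$ the coefficient of $E_{ii}\oo E_{kk}$ is
$e^{-2(A^{ik}+B^i-B^k)}$. For $i\le N$ that of $E_{ii}\oo E_{mm}$ is
$q^{-1}e^{-2B^i}$, and that of $W_{i,i+1}$ then determines $\la_i$. For $N=1$
one gets the Cremmer--Gervais matrix of \cite[Sec.~3]{KM} with
$p=q^{-1}e^{-2B^1}$ and $\nu=q\omega\la_1/p$.

To compare with the notation of \cite{KM}, let
$\alpha=\alpha_i+\dots+\alpha_{j-1}$. Then $P=H_{N+1}$, $Q=Z_{N+1}$ and
$z_{ij}=\mu_\alpha\,e_\alpha\oo g_{\alpha'}$, where
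$$
e_\alpha=x_{ij},\qquad g_{\alpha'}=(-q)^{i+1-j}y_{ij},\qquad
\mu_\alpha=-\omega\,(-q)^{j-i}\la_{ij}.
$$
Any normal ordering of the roots with $\alpha_1<\dots<\alpha_N$ gives the same
product (\ref{Tw2}). Indeed, two such orderings differ only on pairs $z_{ij}$,
$z_{rk}$ with $r<i<j<k$, and these commute by (\ref{comm}).

Two normalizations in the preprint \cite{KM} have been corrected here. First,
the rescaled generator $y_N=f_{N+1}q^{Q/2}$ has a plus sign in the exponent,
as the coproduct displayed there requires. Second, the quantity multiplicative
in $\alpha$ is $-\mu_\alpha/\omega$ rather than $\mu_\alpha$. This is forced:
by (\ref{cop}), changing the coefficient of $x_{13}\oo y_{13}$ leaves in
(\ref{TE}), at order $\la_1\la_2$, an uncancelled term with $x_1$ in the first
factor and $x_2$ in the second.

\section{Conclusion}

The twist equation has been reduced to the fact that one triangular matrix
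$(\ell_{kj})$ describes both the coproduct of a row of root vectors and the
conjugation of the reflected row by the later factors of the twist. The
induction used only (\ref{gen}), the Serre relations and an involution
reversing the coproduct. It therefore applies also to $\U_q(gl(m))$ with its
standard coproduct, with $x_i=e_i$, $u_i=e_{ii}$ and the involution
$e_i\leftrightarrow f_i$, $e_{ii}\mapsto-e_{ii}$. For $\la_i=-q^{-1}$ the
product (\ref{Tw2}) is then the familiar expression for $\R_S^{-1}$. So the
coproduct identities of that expression, which the earlier proofs take as
input, come out of the same calculation.

\end{document}
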